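# Flatness of fusion products by counting composition factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miyamoto's flatness theorem says that the fusion product of a $C_2$-cofinite vertex operator algebra of CFT type is exact if all simple modules are semi-rigid. We give a short proof. If tensoring with $D$ were not exact, there would be a module $X$ such that $D\boxtimes X\boxtimes X^{\boxtimes n}$ maps onto $n+1$ copies of $X^{\boxtimes n}$ for every $n$. Comparing lengths shows that this is impossible. The proof needs only part of the semi-rigidity hypothesis and does not assume $V\cong V'$.

## 1. Introduction

Throughout, $V$ is a $C_2$-cofinite vertex operator algebra of CFT type, and "module" means finitely generated $V$-module. We write $\boxtimes$ for the tensor product defined by logarithmic intertwining operators, and $M'$ for the contragredient of $M$.

Miyamoto [Mi1, Definition 1] calls a module $W$ *semi-rigid* if there are a module $\widetilde W$, a surjection $e_W:\widetilde W\boxtimes W\to V$, and a map $\rho:P\to W\boxtimes\widetilde W$ from the projective cover of $V$, such that

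$$e_W\,c_{W,\widetilde W}\,\rho:P\to V\qquad\text{and}\qquad(1_W\boxtimes e_W)(\rho\boxtimes 1_W):P\boxtimes W\to W$$

are surjective. Here $c$ is the braiding. His main theorem [Mi1, §3.3] states that $\boxtimes$ is exact if all simple modules are semi-rigid. We prove this using only the existence of $e_W$:

> **(H)** For every simple module $W$ there are a module $\widetilde W$ and a surjection $e_W:\widetilde W\boxtimes W\to V$.

**Theorem.** *Suppose that* (H) *holds, as it does when all simple modules are semi-rigid. If $0\to A\xrightarrow{\tau}B\xrightarrow{\sigma}C\to0$ is an exact sequence of modules and $D$ is any module, then*

$$0\to A\boxtimes D\xrightarrow{\tau\boxtimes1_D}B\boxtimes D\xrightarrow{\sigma\boxtimes1_D}C\boxtimes D\to0$$

*is exact.*

### Previous proofs

I know of two earlier routes to flatness.

**Through projective covers.** Miyamoto [Mi1] realizes the projective cover of $W$ as a summand of $W\boxtimes P$. He then shows that $\operatorname{rad}(P)\boxtimes T\to P\boxtimes T$ is injective, by constructing a module and a logarithmic intertwining operator in several pages of mode computations. A diagram chase finishes the argument. His later account [Mi2] retains these computations.

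**Through rigidity.** Etingof and Penneys [EP] proved that a non-negligible object $X$ of a braided category is rigid if $\dim\operatorname{End}(X^{\otimes n})<n!$ for some $n$. McRae [Mc2], presenting a proof generated by ChatGPT at Bin Gui's prompting, removed the non-negligibility assumption for abelian pivotal braided r-categories with simple unit. This gives rigidity, and hence flatness, whenever $V$ is simple and $V\cong V'$. It is the simplest earlier proof I know. It has three parts:

1. a rigidity criterion from [Mc1], formulated using the pivotal structure;
2. the linear independence of braid lifts of the $n!$ permutations, proved by evaluating a bilinear trace pairing on them;
3. an upper bound for $\dim\operatorname{End}(X^{\otimes n})$.

Miyamoto's theorem does not assume $V\cong V'$, so this route needs a further step to reach it. One can use the criterion of Wang and Yang [WY, §3] for invertibility of $V'$, and then renormalize the duality.

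### What is new

The contribution of this paper is the proof, which differs from the second route in two ways.

* The factorial count is replaced by a one-step induction and a linear bound on lengths (Lemma 1). The only computation with the braiding is one use of the hexagon axiom and one use of naturality.
* The count is applied directly to the kernel of $\tau\boxtimes1_D$. So we need no rigidity criterion, no twist or pivotal structure, and neither $V\cong V'$ nor invertibility of $V'$.

We also use no projective covers and no mode computations, and no result of [Mi1], [Mi2], [EP], [Mc2] or [WY]. The whole proof is in Section 3. Section 4, which is not needed for the Theorem, shows that the same lemmas also recover McRae's rigidity theorem for $V$ of CFT type.

Several ideas are borrowed. Playing a vanishing zigzag against a non-vanishing loop in tensor powers is the idea of [EP]. Letting the loop start at a kernel, rather than at the unit object, appears in [Mc2]. The pairing in Lemma 3 is built as in the remark on Conditions I and I′ in [Mi2, §1]. Our count is analogous to Wielandt's proof [Wi] that $dx-xd=1$ has no solution in a normed algebra, where the identity $dx^{n+1}-x^{n+1}d=(n+1)x^n$ would force $n+1\le2\|d\|\|x\|$ for all $n$.

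## 2. Standard facts

We use three foundational facts. They hold for every $C_2$-cofinite $V$ of CFT type, with no rigidity assumption of any kind.

**(F1)** The modules form an abelian category. Every module $M$ has finite length $\ell(M)$, and there are finitely many simple modules up to isomorphism. See [H]. Finitely generated modules are the same as the grading-restricted generalized modules considered there [Mc1, Proposition 2.11].

**(F2)** The product $\boxtimes$ makes this a braided monoidal category with unit $V$, and $\boxtimes$ is additive and right exact in each variable. See [H, §4] and [HLZ]. The associativity and braiding are taken as given in [Mi1] as well.

**(F3)** The functor $M\mapsto M'$ is an anti-equivalence with $M''\cong M$. There are linear isomorphisms

$$\operatorname{Hom}(Z\boxtimes M,V')\cong\operatorname{Hom}(Z,M'),$$

natural in $Z$ and $M$. This is the usual adjoint correspondence between intertwining operators of types $\binom{V'}{Z\;M}$ and $\binom{M'}{Z\;V}$. See [HLZ, §3] and [ALSW, Theorem 2.12].

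Let $\mathrm{ev}_M:M'\boxtimes M\to V'$ correspond to $1_{M'}$ under (F3). By naturality, for any $k:K\to M$ the map $\mathrm{ev}_M(1_{M'}\boxtimes k)$ corresponds to $k':M'\to K'$.

All maps below are module homomorphisms. By Mac Lane's coherence theorem we suppress associativity and unit isomorphisms. We write $X^n$ for $X^{\boxtimes n}$, with $X^0=V$. By right exactness, a surjection tensored with an identity map is again a surjection, and we use this freely.

## 3. The proof

**Lemma 1.** *Let $\varepsilon:D\boxtimes X\to V$ and $\nu:N\to X\boxtimes D$ be maps whose zigzag*

$$(1_X\boxtimes\varepsilon)(\nu\boxtimes1_X):N\boxtimes X\to X$$

*is zero. Then the loop $t=\varepsilon\,c_{X,D}\,\nu:N\to V$ is not surjective.*

*Proof.* Suppose that $t$ is surjective. Call a map $f:D\boxtimes U\to T$ *null* if

$$(1_X\boxtimes f)(\nu\boxtimes1_U)=0.$$

Thus $\varepsilon$ is a null surjection. If $f$ is null, then so are $f\boxtimes1_Y$ and $f\,(1_D\boxtimes h)$, for any module $Y$ and any map $h$ into $U$. A map into a direct sum is null if its components are.

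Given a null surjection $f:D\boxtimes U\to T$, define

$$f^+=\bigl(\varepsilon\boxtimes1_U,\ (f\boxtimes1_X)(1_D\boxtimes c_{X,U})\bigr):\ D\boxtimes X\boxtimes U\longrightarrow U\oplus(T\boxtimes X).$$

This map is null by the preceding remarks. We claim that it is surjective. The hexagon axiom says $(1_D\boxtimes c_{X,U})(c_{X,D}\boxtimes1_U)=c_{X,D\boxtimes U}$. Together with naturality of $c$, it gives

$$g:=f^+\,(c_{X,D}\boxtimes1_U)=\bigl((\varepsilon\,c_{X,D})\boxtimes1_U,\ c_{X,T}\,(1_X\boxtimes f)\bigr).$$

The second component of $g$ is surjective. Since $f$ is null, we have $g\,(\nu\boxtimes1_U)=(t\boxtimes1_U,\,0)$, so the image of $g$ contains $U\oplus0$. Hence $g$ is surjective, and so is $f^+$.

Starting from $\varepsilon$ and applying $f\mapsto f^+$ repeatedly, we obtain surjections

$$D\boxtimes X\boxtimes X^n\twoheadrightarrow(X^n)^{\oplus(n+1)}\qquad(n\ge0).\tag{1}$$

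In particular $X^n\ne0$ implies $X^{n+1}\neq0$, so every $X^n$ is nonzero.

Let $b$ be the maximum of $\ell(D\boxtimes X\boxtimes S)$ over the finitely many simple modules $S$. Right exactness and induction on length give $\ell(D\boxtimes X\boxtimes M)\le b\,\ell(M)$ for every module $M$. Therefore (1) gives

$$(n+1)\,\ell(X^n)\le b\,\ell(X^n),$$

which is false for $n=b$. ∎

**Lemma 2.** *If* (H) *holds, then $V$ is a simple module.*

*Proof.* Let $i:I\to V$ be the inclusion of a maximal proper submodule, and let $q:V\to W=V/I$ be the quotient map. Then $p=e_W(1_{\widetilde W}\boxtimes q):\widetilde W\to V$ is surjective. Since $q\boxtimes i=(q\boxtimes1_V)(1_V\boxtimes i)=qi=0$, we have

$$i\,(p\boxtimes1_I)=p\boxtimes i=e_W(1_{\widetilde W}\boxtimes q\boxtimes i)=0.$$

But $p\boxtimes1_I$ maps onto $I$, so $I=0$. ∎

**Lemma 3.** *Assume* (H). *Let $k:K\to A\boxtimes D$ be a map such that*

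$$(1_A\boxtimes\varepsilon)(k\boxtimes1_X)=0\tag{2}$$

*for every module $X$ and every $\varepsilon:D\boxtimes X\to V$. Then $k=0$.*

*Proof.* Suppose $k\ne0$, and put $M=A\boxtimes D$. By Lemma 2, $V'$ is simple. The map $\mathrm{ev}_M(1_{M'}\boxtimes k):M'\boxtimes K\to V'$ corresponds to $k'\neq0$, so it is surjective. By (H) there is a surjection $r:L\boxtimes V'\to V$ for some module $L$. Put

$$Z=L\boxtimes M',\qquad e=r\,(1_L\boxtimes\mathrm{ev}_M):Z\boxtimes A\boxtimes D\to V.$$

Then $e\,(1_Z\boxtimes k)$ is surjective. Now take

$$X=Z\boxtimes A,\qquad\nu=1_Z\boxtimes k,\qquad\varepsilon=e\,c_{X,D}^{-1}.$$

The zigzag $(1_X\boxtimes\varepsilon)(\nu\boxtimes1_X)$ is $1_Z$ tensored with the map in (2), so it is zero. The loop $\varepsilon\,c_{X,D}\,\nu=e\,(1_Z\boxtimes k)$ is surjective. This contradicts Lemma 1. ∎

**Proof of the Theorem.** By right exactness, we only need to show that $\tau\boxtimes1_D$ is injective. Let $k:K\to A\boxtimes D$ be the inclusion of its kernel. For every $\varepsilon:D\boxtimes X\to V$,

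$$\tau\,(1_A\boxtimes\varepsilon)(k\boxtimes1_X)=(1_B\boxtimes\varepsilon)\bigl(((\tau\boxtimes1_D)\,k)\boxtimes1_X\bigr)=0.$$

Since $\tau$ is injective, (2) holds. Lemma 3 gives $K=0$. ∎

## 4. A by-product: rigidity

The following result is contained in [Mc2, Theorem 1.3]. We include a proof to show that the length count shortens that argument too.

**Corollary.** *If $V$ is simple and $V\cong V'$, then every module $W$ is rigid, with dual $W'$.*

*Proof.* Identify $V'$ with $V$. For a simple module $S$ the map $\mathrm{ev}_S$ is nonzero, hence surjective, so (H) holds. Write $\mathrm{ev}=\mathrm{ev}_W$. For $g:N\to W\boxtimes W'$, put

$$z(g)=(1_W\boxtimes\mathrm{ev})(g\boxtimes1_W):N\boxtimes W\to W.$$

Two applications of (F3) give isomorphisms, natural in $N$,

$$\operatorname{Hom}(N\boxtimes W,W)\cong\operatorname{Hom}(N\boxtimes W\boxtimes W',V)\cong\operatorname{Hom}\bigl(N,(W\boxtimes W')'\bigr).$$

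Let $\Phi:W\boxtimes W'\to(W\boxtimes W')'$ correspond to $1_W\boxtimes\mathrm{ev}$. Then $\Phi g$ corresponds to $z(g)$. In particular $z(k)=0$ for the inclusion $k:K\to W\boxtimes W'$ of the kernel of $\Phi$.

Every map $W'\to X'$ is $h'$ for some $h:X\to W$. So by (F3), every $\varepsilon:W'\boxtimes X\to V$ has the form $\mathrm{ev}\,(1_{W'}\boxtimes h)$, and

$$(1_W\boxtimes\varepsilon)(k\boxtimes1_X)=z(k)\,(1_K\boxtimes h)=0.$$

By Lemma 3, $\Phi$ is injective. Its source and target have the same length, so it is an isomorphism. Hence there is a map $g:V\to W\boxtimes W'$ with $z(g)=1_W$. This is the first zigzag identity.

The other zigzag $u=(\mathrm{ev}\boxtimes1_{W'})(1_{W'}\boxtimes g)$ satisfies

$$\mathrm{ev}\,(u\boxtimes1_W)=\mathrm{ev}\,(1_{W'}\boxtimes z(g))=\mathrm{ev},$$

so $u=1_{W'}$ by (F3). Thus $W'$ is a left dual of $W$, and the braiding makes it a right dual as well. ∎

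## References

[ALSW] R. Allen, S. Lentner, C. Schweigert and S. Wood, *Duality structures for module categories of vertex operator algebras and the Feigin Fuchs boson*, arXiv:2107.05718.

[EP] P. Etingof and D. Penneys, *Rigidity of non-negligible objects of moderate growth in braided categories*, arXiv:2412.17681.

[H] Y.-Z. Huang, *Cofiniteness conditions, projective covers and the logarithmic tensor product theory*, J. Pure Appl. Algebra 213 (2009), 458–475; arXiv:0712.4109.

[HLZ] Y.-Z. Huang, J. Lepowsky and L. Zhang, *Logarithmic tensor category theory*, Parts I–VIII (Part I is arXiv:1012.4193; sections are numbered consecutively through the series). Earlier version: arXiv:0710.2687.

[Mc1] R. McRae, *On rationality for $C_2$-cofinite vertex operator algebras*, arXiv:2108.01898.

[Mc2] R. McRae, *Rigidity for pivotal braided r-categories of moderate growth and applications to vertex operator algebras*, arXiv:2611.17732.

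[Mi1] M. Miyamoto, *Flatness of tensor products and semi-rigidity for $C_2$-cofinite vertex operator algebras I*, arXiv:0906.1407.

[Mi2] M. Miyamoto, *Flatness and semi-rigidity of vertex operator algebras*, arXiv:1104.4675.

[WY] H. Wang and J. Yang, *Equivalence between rationality and modular invariance under $C_2$-cofiniteness*, arXiv:2610.36565.

[Wi] H. Wielandt, *Über die Unbeschränktheit der Operatoren der Quantenmechanik*, Math. Ann. 121 (1949), 21.
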